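\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\vp}{\varphi}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bn}{\mathbf{n}}

\title{A necessary and sufficient condition for fast positive fronts in reaction-diffusion systems with distributed delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study positive travelling fronts of large speed for delayed reaction-diffusion systems whose kinetics has a linearly stable, globally attracting positive equilibrium. No quasi-monotonicity is assumed. Faria and Trofimchuk obtained such fronts when the linearization at zero has a simple dominant positive root with a positive eigenvector. We replace this hypothesis by a weaker condition on decay rates, which yields an exact criterion for non-degenerate kinetics with production terms of monomial type. For these kinetics, uniformly bounded fast positive fronts exist for every diffusion matrix if and only if the system without diffusion has a positive heteroclinic solution, and if and only if an explicit finite system of piecewise linear relations is solvable. Counterexamples show that neither structural assumption can be omitted. The fronts are classified by their amplitudes at $-\infty$. If the linearization at zero is irreducible, we prove existence and uniqueness without any hypothesis on its spectrum. Applications include Kolmogorov systems.
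\end{abstract}

\section{Introduction}

Fronts of delayed reaction-diffusion equations describe how populations invade an empty habitat. When the reaction term has no monotonicity properties, such fronts are hard to construct, and it is often harder still to decide whether they are positive.

This paper addresses both questions, at large wave speeds, for the system
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}(t,x)=D\Delta u(t,x)+f(u_t(\cdot,x)),\qquad t\in\R,\ x\in\R^p .
\end{equation}
Here $D=\mathrm{diag}(d_1,\dots,d_N)$ with $d_i>0$, the map $f$ goes from $\CC=C([-\tau,0];\R^N)$ to $\R^N$, and $u_t(\theta,x)=u(t+\theta,x)$. The system without diffusion is
\begin{equation}\label{kin}
u'(t)=f(u_t).
\end{equation}
Suppose that $0$ and a positive vector $K$ are equilibria. A \emph{positive front} of speed $c>0$ is a solution $u=\phi(t+\mathbf e\cdot x/c)$ of \eqref{pde}, where $\mathbf e$ is a Euclidean unit vector, all components of $\phi$ are positive, $\phi(-\infty)=0$ and $\phi(\infty)=K$. We identify it with $\phi$, which solves
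\begin{equation}\label{wave}
\e D\phi''(t)-\phi'(t)+f(\phi_t)=0,\qquad \e=c^{-2}.
\end{equation}
For $\e=0$, such a function is called a \emph{positive heteroclinic solution} of \eqref{kin}.

The idea of obtaining fast waves from heteroclinic solutions of \eqref{kin} was developed by Faria, Huang and Wu \cite{FHW} for hyperbolic equilibria. Their theorem does not give positivity. For the scalar reaction term $-u(t)+g(u(t-\tau))$ with $g'(0)>1$, positivity was proved in \cite{FT06} and uniqueness in \cite{ATV}; see also \cite{AGT}. Solar and Trofimchuk \cite{ST} proved uniqueness at all speeds for non-degenerate scalar equations in which the increments of $f$ are dominated by its linearization. For systems, results that reach down to the minimal speed rely on additional structure, such as quasi-monotonicity \cite{Ma,WZ}, comparison with cooperative systems \cite{Wang}, a KPP structure \cite{Gir}, or contracting rectangles \cite{LR}. For systems without such structure, the most general result known to us is the theorem of Faria and Trofimchuk \cite[Section 4]{FT10}, which we improve here.

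We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the corresponding norm of $\CC$. Inequalities, including strict ones, are understood componentwise. Vectors are identified with constant functions, and $\CC_+=\{\vp\in\CC:\vp\ge0\}$. Our basic hypotheses are the following.
\begin{description}
\item[(H1)] $f(0)=f(K)=0$, with $K>0$.
\item[(H2)] (i) $f$ is locally Lipschitz, bounded on bounded sets and differentiable at $K$, and it has a Lipschitz continuous derivative near $0$. (ii) For each $M>0$ there is $\beta>0$ such that $f(\vp)+\beta\vp(0)\ge0$ whenever $\vp\in\CC_+$ and $\|\vp\|\le M$.
\item[(H3)] All characteristic roots of $y'(t)=Df(K)y_t$ have negative real part, and every solution of \eqref{kin} with initial condition $\vp\in\CC_+$, $\vp(0)>0$, tends to $K$.
\end{description}
These are the first three hypotheses of \cite{FT10}, with less smoothness. (The stability of $K$ is called local asymptotic stability there, and is used in the linearized form above.) Put $L=Df(0)$. The theorem of \cite{FT10} gives positive fronts for all large $c$ under the further hypothesis
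\begin{description}
\item[(H4)] $y'(t)=Ly_t$ has a simple, dominant, positive characteristic root with a positive eigenvector.
\end{description}
As its authors point out, (H4) excludes many population models, among them Kolmogorov systems with $N>1$. Our aim is to determine what should take its place.

By (H2)(ii), there are non-negative measures $\mu_{ij}$ on $[-\tau,0]$ such that
\begin{equation}\label{meas}
(L\vp)_i=-\beta\vp_i(0)+\sum_j\int\vp_j\,d\mu_{ij}.
\end{equation}
Draw an arrow $j\to i$ if $i\ne j$ and $\mu_{ij}\neq0$. The strongly connected components of this graph are called \emph{classes}, and $L$ is \emph{irreducible} if there is only one class. For classes $A\ne B$, write $A\prec B$ if a path leads from $A$ to $B$. The diagonal block $L_B$ of $L$ has a real dominant characteristic root $\la_B$ (Lemma \ref{spec}), and we call $B$ \emph{unstable} if $\la_B>0$. Let $\vp_B$ be the vector of components of $\vp$ in $B$, and let $\vp^{[B]}$ be $\vp$ with these components replaced by zero. The \emph{production term} of $B$ is
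\[
p_B(\vp)=\sum_{i\in B}f_i(\vp^{[B]}),\qquad \vp\in\CC_+ .
\]
Each summand is non-negative. Two structural assumptions will be used in some of the results.
\begin{description}
\item[(ND)] $L\bv\ne0$ for every constant vector $\bv\ge0$, $\bv\ne0$.
\item[(P)] For each class $B$ there is a finite, possibly empty, set $E_B$ of non-zero multi-indices $k\in\mathbb N_0^N$, with $k_j=0$ for $j\in B$, such that
\[
C^{-1}\sum_{k\in E_B}\prod_j(\min\vp_j)^{k_j}\le p_B(\vp)\le C\sum_{k\in E_B}\prod_j\|\vp_j\|^{k_j}.
\]
The first inequality is required for small $\vp\in\CC_+$. The second is required on each bounded subset of $\CC_+$, with $C$ depending on the subset.
\end{description}
Condition (ND) holds if no $\la_B$ vanishes, as one sees by considering a $\prec$-minimal class in the support of $\bv$. Condition (P) holds with $E_B=\emptyset$ for Kolmogorov systems and whenever $L$ is irreducible. It also holds for delayed mass-action kinetics, including those whose monomials carry saturation factors of Monod, Holling or Ricker type.

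The paper is organized as follows. In Section 2 we show that an exponentially decaying non-negative wave is determined by one amplitude for each unstable class. In Section 3 we construct fronts with prescribed amplitudes, without (ND) or (P). In particular, (H4) can be replaced by the existence of real roots $0<z_1\le\dots\le z_r<2z_1$ whose eigenvectors are non-negative and have a positive sum. Section 4 contains the main result, Theorem \ref{main}. Under (ND) and (P), uniformly bounded fast positive fronts exist for every $D$ if and only if \eqref{kin} has a positive heteroclinic solution. This happens if and only if there are numbers $w_B\in(0,\infty)$ such that, with $w_j=w_B$ for $j\in B$ and $\min\emptyset=\infty$, every class satisfies
\begin{equation}\label{crit}
\la_B=w_B<\min_{k\in E_B}k\cdot w\qquad\text{or}\qquad \la_B<w_B=\min_{k\in E_B}k\cdot w .
\end{equation}
We also prove there that, if $L$ is irreducible (for instance if $N=1$), hypotheses (H1)--(H3) alone give existence and uniqueness of fast fronts under any sufficiently large bound. Section 5 gives applications. It also shows that the equivalence between fronts and heteroclinic solutions fails if any one of (P), (ND) or the words ``for every $D$'' is removed. The linear theory is collected in the Appendix. As in \cite{FT10}, all the results concern large speeds, and we do not determine the minimal speed.

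\section{Non-negative profiles and their decay at $-\infty$}

In this section we assume (H1) and (H2). Fix a \emph{level} $M>|K|$ and let $\beta$ be as in (H2)(ii). For $\vp\in\CC_+$ put $\bar\vp_i=\min\{\vp_i,M\}$ and
\[
g(\vp)=f(\bar\vp)+\beta\bar\vp(0),\qquad \tilde f(\vp)=g(\vp)-\beta\vp(0).
\]
Then $0\le g_i\le G$ for some $G$, and $\tilde f(\vp)=f(\vp)$ if $\|\vp\|\le M$. For $\e\ge0$, a \emph{profile} is a bounded non-negative solution on $\R$ of
\begin{equation}\label{trunc}
\e D\phi''-\phi'+\tilde f(\phi_t)=0 .
\end{equation}
Every positive front bounded by $M$ is a profile. A non-negative solution of \eqref{kin} on $(-\infty,T]$ which is bounded by $M$ extends to a profile with $\e=0$. We say that $\phi$ \emph{decays exponentially} if $\phi(t)=O(e^{\eta t})$ at $-\infty$ for some $\eta>0$. Unless otherwise stated, constants $C$ may depend on $M$, on $\e$ and on the solution.

For $\e>0$ let $\alpha_i^-<0<\alpha_i^+$ be the roots of $\e d_iz^2-z-\beta=0$. Then $\alpha_i^->-\beta$, and $\alpha_i^+\to\infty$ as $\e\to0$. Put
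\[
\Gamma_i(t)=(1+4\e d_i\beta)^{-1/2}\min\{e^{\alpha_i^-t},e^{\alpha_i^+t}\}.
\]
For $\e=0$ put $\Gamma_i(t)=e^{-\beta t}\mathbf 1_{t>0}$. Profiles are exactly the continuous non-negative solutions of
\begin{equation}\label{int}
\phi_i(t)=(\mathcal T\phi)_i(t):=\int_\R\Gamma_i(t-s)g_i(\phi_s)\,ds .
\end{equation}
We also recall that, if $y$ and $F$ are bounded and $\e dy''-y'+F=0$ on a right half-line, then
\begin{equation}\label{der}
y'(t)=\int_0^\infty e^{-s}F(t+\e ds)\,ds .
\end{equation}

Let $\KK$ be the compact convex set of those $\vp\in\CC_+$ which satisfy $\|\vp\|\le G/\beta$ and have Lipschitz constant at most $G$. By (H2)(i), there are $\Lambda,C>0$ such that, for $\vp,\psi\in\KK$,
\begin{equation}\label{lip}
\begin{gathered}
|\tilde f(\vp)-\tilde f(\psi)|\le\Lambda\|\vp-\psi\|,\\
|\tilde f(\vp)-\tilde f(\psi)-L(\vp-\psi)|\le C(\|\vp\|+\|\psi\|)\|\vp-\psi\| .
\end{gathered}
\end{equation}
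The second estimate also holds for all sufficiently small $\vp,\psi\in\CC_+$.

\begin{lem}\label{elem}
(i) Every profile satisfies $\phi_t\in\KK$ and $\phi(t)\ge e^{-\beta(t-s)}\phi(s)$ for $s\le t$. If $\e>0$, then $|\phi_i'|\le C\phi_i$, so each component is either positive or identically zero.

(ii) A sequence of profiles with parameters $\e_n\to\e$ has a subsequence converging locally uniformly to a profile with parameter $\e$.

(iii) Let $h=N(1+\tau)$. There is $\delta_0\in(0,|K|/2)$, independent of $\e$, such that if a profile satisfies $|\phi|\le\delta_0$ on $[t-h,t]$, then
\[
\phi_j(t-h)\le C\phi_i(t),\qquad \int_{t-1}^tp_B(\phi_s)\,ds\le C|\phi_B(t)| .
\]
Here $B$ is any class, and either $j=i$ or a path leads from $j$ to $i$. The same holds for non-negative solutions of \eqref{kin} on $[t-h,\infty)$.
\end{lem}

\begin{proof}
Part (i) follows from \eqref{int}, \eqref{der} and, for $\e>0$, the inequalities $-\beta\Gamma_i\le\Gamma_i'\le\alpha_i^+\Gamma_i$. For (ii), use the Arzel\`a--Ascoli theorem and pass to the limit in \eqref{trunc} in the sense of distributions.

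For (iii), let $j\to i$, let $\vp\in\CC_+$ be small, and put $m=\min\vp_j$. If $e_j$ is the $j$th coordinate vector, then \eqref{lip} gives
\[
g_i(\vp)\ge g_i(\vp)-g_i(\vp-me_j)\ge\tfrac12\mu_{ij}([-\tau,0])\,m .
\]
Since $\int_{t-1}^tg_i(\phi_s)\,ds\le C\phi_i(t)$, part (i) yields $\phi_j(t-1-\tau)\le C\phi_i(t)$. Iteration along a path and (i) prove the first inequality. The second follows from (i) and the bound $p_B(\phi_s)\le\sum_{i\in B}g_i(\phi_s)+C\|(\phi_B)_s\|$. For solutions of \eqref{kin}, the inequalities used here follow from $u'=-\beta u+g(u_t)$.
\end{proof}

\begin{lem}\label{expo}
Assume (ND). There is $\delta>0$, independent of $\e$, such that every profile with $|\phi|\le\delta$ near $-\infty$ decays exponentially.
\end{lem}

\begin{proof}
By (ND), the image under $L$ of the unit simplex of constant vectors can be strictly separated from $0$. Hence there is $\ell\in\R^N$ with $\ell\cdot L\bv\ge2|\bv|$ for all constant $\bv\ge0$. Put
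\[
V(t)=\ell\cdot\Big[\phi(t)-\e D\phi'(t)+L\Big(\theta\mapsto\int_{t+\theta}^t\phi(s)\,ds\Big)\Big].
\]
Lemma \ref{elem}(i) gives $\|\phi_t\|\le e^{\beta\tau}|\phi(t)|$ and $|V(t)|\le C|\phi(t)|$. If $\delta$ is small, then near $-\infty$
\[
V'(t)=\ell\cdot\big[L(\phi(t))+\tilde f(\phi_t)-L\phi_t\big]\ge|\phi(t)| .
\]
Since $V$ is bounded, the Lipschitz function $\phi$ is integrable near $-\infty$. Therefore $\phi(-\infty)=0$ and $V(-\infty)=0$. It follows that $0\le V\le CV'$, so $V$ decays exponentially. Finally, $|\phi(t)|\le e^\beta\int_t^{t+1}|\phi|\le e^\beta V(t+1)$.
\end{proof}

For a class $B$, or a union of classes, put
\[
\LL_By=\e D_By''-y'+L_By_t,\qquad \Delta_B(z,\e)=\e z^2D_B-zI+L_B(e^{z\cdot}I).
\]
If $B$ is a class and $z$ is real, then $\Delta_B(z,\e)$ is irreducible and has non-negative off-diagonal entries. Let $\chi_B(z,\e)$ be its Perron eigenvalue, and let $\bv_B(z,\e)>0$ be the corresponding eigenvector of norm one. For small $\e$, Lemma \ref{spec} gives a zero $\la_B(\e)$ of $\chi_B(\cdot,\e)$ with $\la_B(0)=\la_B$. We write $\bv_B^\e=\bv_B(\la_B(\e),\e)$.

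The next theorem is in the spirit of the Laplace transform arguments of Diekmann and Kaper \cite{DK}. The integrability in part (i) is the obstruction to positivity on which Section 4 rests.

\begin{thm}\label{ampl}
(i) There is $\e_0>0$, depending only on $L$ and $D$, with the following property. If $0\le\e\le\e_0$, $\phi$ is an exponentially decaying profile and $B$ is an unstable class, then
\[
\lim_{t\to-\infty}e^{-\la_B(\e)t}\phi_B(t)=a_B\bv_B^\e\quad\text{for some }a_B\ge0,
\]
and $e^{-\la_B(\e)t}p_B(\phi_t)$ is integrable near $-\infty$. We call the vector $a=(a_B)$, indexed by the unstable classes, the \emph{amplitude} of $\phi$.

(ii) For each level $M$ and all sufficiently small $\e\ge0$, two exponentially decaying profiles with the same amplitude coincide.
\end{thm}

\begin{proof}
(i) Put $z=\la_B(\e)$ and $y(t)=e^{-zt}\phi_B(t)$. Choose $\e_0$ so that $6\e d_jz\le1$ for all $j$. We have
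\[
\LL_B\phi_B+P+R=0,\qquad P(t)=\tilde f_B(\phi_t^{[B]})\ge0,\qquad |R(t)|\le C\|\phi_t\|\,\|(\phi_B)_t\| .
\]
Let $\ell>0$ be a left null vector of $\Delta_B(z,\e)$, and let $\zeta(t)=(1+e^{-zt})^{-1}$. Multiply the equation by $e^{-zt}\zeta(t-T)\ell$ and integrate by parts over $\R$. This is legitimate, since the multiplier and its derivatives are bounded and decay exponentially at $+\infty$, while $\phi$ and $\phi'$ decay exponentially at $-\infty$. We obtain
\begin{equation}\label{test}
\int Q(t-T)\cdot y(t)\,dt+\int e^{-zt}\zeta(t-T)\,\ell\cdot P\,dt=-\int e^{-zt}\zeta(t-T)\,\ell\cdot R\,dt,
\end{equation}
where
\[
Q_j(t)=\ell_j\big[(1-2\e d_jz)\zeta'(t)+\e d_j\zeta''(t)\big]+\sum_{i\in B}\ell_i\int e^{z\theta}\big(\zeta(t-\theta)-\zeta(t)\big)\,d\mu_{ij}(\theta).
\]
The function $Q$ is integrable. Since $\zeta$ is increasing and $|\zeta''|\le z\zeta'$, we have $Q_j\ge\ell_j\zeta'/2>0$. By Lemma \ref{elem}(i), the left side of \eqref{test} is therefore at least $C^{-1}|y(T)|$.

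Choose $\eta\in(0,z)$ with $z/\eta\notin\mathbb N$ and $\phi=O(e^{\eta t})$. Suppose that $\phi_B=O(e^{\sigma t})$ for some positive multiple $\sigma<z$ of $\eta$. As $\zeta(t)\le\min\{1,e^{zt}\}$, the right side of \eqref{test} is $O(1+e^{(\sigma+\eta-z)T})$ for $T\le0$. Hence $\phi_B=O(e^{\min\{z,\sigma+\eta\}t})$. After finitely many steps we find that $y$ is bounded, so $e^{-zt}R$ is integrable. Letting $T\to-\infty$ in \eqref{test} and using monotone convergence, we see that $e^{-zt}P$ is integrable and that $\int Q(t-T)\cdot y(t)\,dt$ has a limit $q$.

Now $y'$ is the sum of a bounded function and an integrable one, so $y$ is uniformly continuous. Let $Y$ be a locally uniform limit of translates $y(t_n+\cdot)$, where $t_n\to-\infty$. Then $Y$ is bounded and $\LL_B(e^{zt}Y)=0$. Its Fourier transform thus satisfies $\Delta_B(z+i\xi,\e)\hat Y=0$, and by Lemma \ref{spec}(ii) it is supported at $\xi=0$. So $Y$ is a bounded polynomial, hence a constant, and $Y=a_B\bv^\e_B$. The relation $a_B\int Q\cdot\bv_B^\e=q$ shows that $a_B$ does not depend on the sequence.

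(ii) By \eqref{lip} and (i), the difference of the two profiles satisfies the hypotheses of Theorem \ref{vanish} with $Z=\{1,\dots,N\}$. For the classes with $\la_B\le0$ we use only that this difference tends to zero at $-\infty$.
\end{proof}

\section{Existence of positive travelling waves}

Throughout this section we assume (H1)--(H3). Let $w=(w_B)$ be a vector of positive real numbers indexed by the classes, and put $w_j=w_B$ for $j\in B$. Define
\[
\nu_B(w)=\sup\big\{\nu:\ p_B(\vp)=O(\rho^\nu)\text{ as }\rho\to0^+,\text{ uniformly for }0\le\vp_j\le\rho^{w_j}\big\}\in(0,\infty].
\]
The function $\nu_B$ is non-decreasing and homogeneous of degree one. Under (P) it equals $\min_{k\in E_B}k\cdot w$. In general, \eqref{lip} gives
\begin{equation}\label{taylor}
\nu_B(w)\ge\min\big(\{2\min w\}\cup\{w_j:\ j\notin B,\ j\to i\text{ for some }i\in B\}\big).
\end{equation}
We call $w$ a \emph{rate vector} if
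\[
\la_B\le w_B\le\nu_B(w)\quad\text{and}\quad\la_B<\nu_B(w)\qquad\text{for every class }B .
\]
The classes with $w_B=\la_B$ are its \emph{seeds}; they are unstable. A rate vector is \emph{exact} if $w_B=\nu_B(w)$ for all the other classes. Under (P), the exact rate vectors are the solutions of \eqref{crit}. A seed grows at its own rate, while the other classes grow at the rate at which they are produced.

\begin{lem}\label{strict}
For every rate vector $w$ there are vectors $w'$ and $\sigma$, with $0<w'<w$ and $w'$ arbitrarily close to $w$, such that for every class $B$
\begin{equation}\label{sigma}
\max\{w_B',\la_B\}<\sigma_B<\min\{\nu_B(w'),\ w_B'+\min w'\}.
\end{equation}
\end{lem}

\begin{proof}
List the classes as $B_1,B_2,\dots$ in order of non-decreasing $w_B$, breaking ties compatibly with $\prec$. Put $w'_{B_q}=\theta_qw_{B_q}$, where $1>\theta_1>\theta_2>\cdots$ and all $\theta_q$ are close to $1$. Then $\la_B<\nu_B(w')$ and $w_B<w'_B+\min w'$. It remains to prove that $w_B'<\nu_B(w')$.

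Let $B=B_q$ and $0\le\vp_j\le\rho^{w_j'}$. Let $\psi$ be obtained from $\vp$ by keeping only the components in $B_1,\dots,B_{q-1}$. If $q=1$, then $p_B(\psi)=0$. Otherwise $p_B(\psi)=O(\rho^\nu)$ for all $\nu<\theta_{q-1}\nu_B(w)$, and $\theta_{q-1}\nu_B(w)>w_B'$. By \eqref{lip}, a component $j$ in a later class contributes to $p_B(\vp)-p_B(\psi)$ as follows. If no arrow leads from $j$ into $B$, it contributes $O(\rho^{w_j'+\min w'})$. If there is such an arrow, it contributes $O(\rho^{w_j'})$, and $w_j>w_B$ by our choice of the order. In both cases the exponent exceeds $w_B'$.
\end{proof}

We now use Schauder's theorem between barriers, as in \cite{Ma,LR}. Since $f$ need not be dominated by $L$, the barrier is made to steepen before the nonlinear terms become important. Vectors indexed by the seeds are extended by zero.

\begin{lem}\label{constr}
Let $w$ be a rate vector with set of seeds $S$, let $\sigma$ be as in \eqref{sigma}, and fix a level $M$ and $a^*>0$. There are $\e_1,C>0$ such that, for all $\e\in[0,\e_1]$ and $a\in[0,a^*]^S$, there is a profile with amplitude $a$ satisfying
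\begin{equation}\label{est}
|\phi_B(t)-a_Be^{\la_B(\e)t}\bv_B^\e|\le Ce^{\sigma_Bt}\qquad\text{for }t\le0\text{ and every class }B .
\end{equation}
\end{lem}

\begin{proof}
Take $\e$ so small that $\la_B(\e)<\sigma_B$ for all $B$, and $\la_B(\e)>w_B'$ for $B\in S$. For $\gamma>1$ and $t_1\in\R$ to be chosen, put
\[
\rho(t)=e^t+e^{t_1+\gamma(t-t_1)},\qquad \Phi_B=a_Be^{\la_B(\e)t}\bv_B^\e,\qquad\Psi_B=\rho^{\sigma_B}\bv_B(\sigma_B,0).
\]
Then $\rho'/\rho=1+(\gamma-1)\omega$, where $0<\omega<1$, and $\omega\ge1/2$ for $t\ge t_1$. In particular $\rho(t+\theta)\le e^\theta\rho(t)$ for $\theta\le0$. Hence \eqref{meas} gives
\begin{equation}\label{super}
\LL_B\Phi_B=0,\qquad\LL_B\Psi_B\le\big[\chi_B(\sigma_B,0)-\sigma_B(\gamma-1)\omega+C_\gamma\e\big]\Psi_B,
\end{equation}
where $\chi_B(\sigma_B,0)<0$. Consider the non-empty closed convex set
\[
X=\{\phi\in C(\R;\R^N):\ \phi\ge0,\ |\phi_i-\Phi_i|\le\Psi_i\text{ for all }i\},
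\]
with the topology of locally uniform convergence. For $\phi\in X$ put $R_B(t)=\tilde f_B(\phi_t)-L_B(\phi_B)_t$.

The following estimates are uniform in $\phi,a,\e,\gamma$ and $t_1$. Where $\rho(t)\le1$, we have $\|(\phi_j)_t\|\le C\rho(t)^{w_j'}$. So \eqref{lip} and \eqref{sigma} give
\[
|R_B|\le p_B(\phi_t)+C\|\phi_t\|\,\|(\phi_B)_t\|=o(\rho^{\sigma_B})\quad\text{as }\rho\to0 .
\]
Fix $\rho_0>0$ such that $|R_i|\le\frac12|\chi_B(\sigma_B,0)|\Psi_i$ for $i\in B$ wherever $\rho\le\rho_0$. Where $\rho\ge\rho_0$, we have $|R_i|\le G+C(1+\rho^{\sigma_B})\le C_1\Psi_i$.

Now choose $\gamma$ with $\sigma_B(\gamma-1)\ge2C_1$ for all $B$. Next choose $t_1$ with $2e^{t_1}<\rho_0$, so that $\rho(t)\ge\rho_0$ implies $t\ge t_1$. Finally take $\e$ so small that $C_\gamma\e\le\frac12|\chi_B(\sigma_B,0)|$ and, if $\e>0$, $\gamma\sigma_B<\alpha_i^+$ for all $B$ and $i$. By \eqref{super}, $(\LL_B\Psi_B)_i+|R_i|\le0$ on $\R$.

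Let $L_B^\beta\vp=L_B\vp+\beta\vp(0)$, which is a positive operator. Since $\Phi$ and $\Psi$ grow more slowly than $e^{\alpha_i^+t}$, we have
\[
\Phi_B=\Gamma*L_B^\beta(\Phi_B)_t,\qquad \Psi_B=\Gamma*\big(L_B^\beta(\Psi_B)_t-\LL_B\Psi_B\big).
\]
Therefore, for $i\in B$,
\[
|(\mathcal T\phi-\Phi)_i|\le\Gamma_i*\big((L_B^\beta(\Psi_B)_t)_i+|R_i|\big)\le\Psi_i .
\]
As $\mathcal T\phi\ge0$, the operator $\mathcal T$ maps $X$ into itself. It is continuous by dominated convergence, and its image consists of uniformly bounded, uniformly Lipschitz functions. The Schauder--Tychonoff theorem gives a fixed point. It satisfies \eqref{est}, and hence has amplitude $a$.
\end{proof}

\begin{lem}\label{toK}
Let $\phi^n$ be profiles at level $M$ with $\e_n\to0$. Suppose that they converge locally uniformly to a function $u$ with $u(\infty)=K$. Then the convergence is uniform on $[0,\infty)$, and $\phi^n(\infty)=K$ for all large $n$.
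\end{lem}

\begin{proof}
By (H3), $K$ is locally exponentially stable for \eqref{kin}. So for small $\delta>0$ it is the only solution on $(-\infty,0]$ which stays within $\delta$ of $K$. Choose $T$ such that $|u-K|<\delta/2$ on $[T,\infty)$. Suppose that, for infinitely many $n$, there is a first time $t_n>T$ with $|\phi^n(t_n)-K|=\delta$. Then $t_n\to\infty$, and a limit of the translates $\phi^n(t_n+\cdot)$ contradicts the choice of $\delta$. As $\delta$ is arbitrarily small, the convergence is uniform on $[0,\infty)$.

In particular, $\delta_n=\limsup_{t\to\infty}|\phi^n(t)-K|\to0$. Suppose that $\delta_n>0$ for infinitely many $n$. Choose $t_n$ with $|\phi^n(t_n)-K|\ge\delta_n/2$ and $|\phi^n-K|\le2\delta_n$ on $[t_n-n,\infty)$. By \eqref{der}, the functions $(\phi^n(t_n+\cdot)-K)/\delta_n$ are uniformly Lipschitz on compact sets. A subsequence converges to a non-zero bounded solution of $y'=Df(K)y_t$ on $\R$, contrary to (H3).
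\end{proof}

\begin{thm}\label{exist}
Assume (H1)--(H3). Let $w$ be a rate vector with set of seeds $S$, and let $a\in[0,\infty)^S$. Then \eqref{kin} has a unique maximal non-negative solution $u^a$ which decays exponentially at $-\infty$ and has amplitude $a$.

Suppose that $u^a(\infty)=K$, as is the case if $u^a(t)>0$ for some $t$, and let $M>\sup|u^a|$. Then for every $D$ there are $c^*>0$ and a neighbourhood $V$ of $a$ in $[0,\infty)^S$ such that, for all $c>c^*$ and $a'\in V$, system \eqref{pde} has a positive front of speed $c$ and amplitude $a'$, bounded by $M$. These fronts converge to $u^a$ uniformly on $\R$ as $(c,a')\to(\infty,a)$.
\end{thm}

\begin{proof}
Lemma \ref{constr} with $\e=0$ gives $u^a$ near $-\infty$, and Theorem \ref{ampl}(ii) gives its uniqueness. Its continuation is non-negative by (H2)(ii).

Now work at level $M$. Let $(\e_n,a_n)\to(0,a)$ with $\e_n>0$, and let $\phi^n$ be the profiles given by Lemma \ref{constr}. By \eqref{est}, every limit point of $(\phi^n)$ is a profile with $\e=0$ and amplitude $a$, and hence equals $u^a$. The convergence is uniform on $(-\infty,0]$ by \eqref{est}, and on $[0,\infty)$ by Lemma \ref{toK}. So for large $n$ the profile $\phi^n$ is bounded by $M$, solves \eqref{wave} and tends to $K$. It is positive by Lemma \ref{elem}(i). Since the sequence was arbitrary, the theorem follows.
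\end{proof}

\begin{cor}\label{suff}
Assume (H1)--(H3) and one of the following conditions:

(i) $y'=Ly_t$ has characteristic roots $0<z_1\le\dots\le z_r<2z_1$ with eigenvectors $\bv^1,\dots,\bv^r\ge0$ such that $\bv^1+\dots+\bv^r>0$;

(ii) some class is unstable, and $K$ attracts all solutions of \eqref{kin} with initial conditions $\vp\in\CC_+$, $\vp(0)\ne0$;

(iii) (P) holds and there is an exact rate vector.

Then, for every $D$, system \eqref{pde} has positive fronts for all large $c$, bounded uniformly in $c$. In cases (i) and (iii), Eq.~\eqref{kin} has a positive heteroclinic solution.
\end{cor}

\begin{proof}
In each case we apply Theorem \ref{exist} with $a_B>0$ for all seeds $B$.

(i) We argue as in the Frobenius theory of reducible matrices \cite{Sch}. The eigenvector equation shows that the support of $\bv^q$ is closed under arrows. Let $A$ be a $\prec$-minimal class, and choose $q$ with $\bv^q_A>0$. Then $\Delta_A(z_q,0)\bv_A^q=0$, so $\la_A=z_q$. If $A\prec B$, then $\Delta_B(z_q,0)\bv^q_B$ is non-positive and non-zero. Hence $\chi_B(z_q,0)<0$ and $\la_B<\la_A$. Put
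\[
w_B=\min\{\la_A:\ A\text{ minimal},\ A\preceq B\}.
\]
By \eqref{taylor} and $z_r<2z_1$, this is a rate vector whose seeds are the minimal classes. By Lemma \ref{elem}(iii), $u^a$ is positive near $-\infty$.

(ii) Among the classes with the largest $\la_A$, choose a $\prec$-maximal one $A$. Put $w_B=\la_A$ if $A\preceq B$, and $w_B=\frac32\la_A$ otherwise. By \eqref{taylor}, this is a rate vector with the single seed $A$. The solution $u^a$ is not zero, so it tends to $K$.

(iii) Order the classes as in the proof of Lemma \ref{strict}. If $B$ is not a seed, then $w_B=k\cdot w$ for some $k\in E_B$. If $\sum k_j\ge2$, then $w_j<w_B$ whenever $k_j>0$. If $k=e_j$, then $w_j=w_B$, and the lower bound in (P) gives an arrow from $j$ into $B$. In both cases $k$ involves only earlier classes. By induction, (P) and Lemma \ref{elem}(iii) show that $u^a$ is positive near $-\infty$.
\end{proof}

\begin{rem}
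Hypothesis (H4) implies (i) with $r=1$, and the asymptotics of \cite{FT10} are also recovered. Under (H4) there is a single minimal class $A$. Put $z=\la_A(\e)$. Since $\phi=O(e^{t\min w'})$ with $2\min w'>z$, applying Lemma \ref{comp} to the other classes in turn gives $\phi=O(e^{zt})$. The Fourier argument in Theorem \ref{ampl}, applied to the whole system, then shows that $e^{-zt}\phi(t)\to b$ at $-\infty$, where $b>0$ is the eigenvector with $b_A=a_A\bv_A^\e$. By \eqref{der}, $e^{-zt}\phi'(t)\to zb$. In particular, all components increase near $-\infty$.
\end{rem}

\section{Necessary conditions and uniqueness}

We continue to assume (H1)--(H3). A \emph{resonance} is a relation $\la_B=\sum_An_A\la_A$ between unstable classes, with $n_A\in\mathbb N_0$, in which either $\sum n_A\ge2$, or the right side is a single term $\la_A$ with $A\prec B$. We call $D$ \emph{regular} if
\begin{equation}\label{reg}
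\la_B'(0)>\sum_An_A\la_A'(0)\qquad\text{for every resonance},
\end{equation}
where the derivatives are taken with respect to $\e$. If there are no resonances, every $D$ is regular.

Regular matrices always exist. Indeed, order the unstable classes by non-decreasing $\la_B$, breaking ties compatibly with $\prec$. In a resonance, each class on the right side then precedes $B$. By Lemma \ref{spec}(i), we can choose $D$ so that $\la_B'(0)/\la_B$ is strictly increasing in this order, and \eqref{reg} follows.

\begin{lem}\label{nec}
Assume (P). Let $\phi^m$ be positive, exponentially decaying profiles at a common level, with $\e_m\to0$, whose amplitudes have the same support $S$. Suppose that $\e_m=0$ for all $m$, or that $D$ is regular. Then $S$ is the set of seeds of an exact rate vector.
\end{lem}

\begin{proof}
Extend the formula $\nu_B(w)=\min_{k\in E_B}k\cdot w$ to vectors with infinite entries, with $0\cdot\infty=0$. Define $w^q$, $q\ge0$, by
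\begin{equation}\label{iter}
w_B^q=\la_B\quad(B\in S);\qquad w^0_B=\infty,\quad w_B^{q+1}=\nu_B(w^q)\quad(B\notin S).
\end{equation}
This sequence is non-increasing. Its finite entries have the form $\bn\cdot\la=\sum_{A\in S}n_A\la_A$ with $\bn\in\mathbb N_0^S\setminus\{0\}$. Only finitely many such numbers lie below any given bound, so $w^q$ equals some $w$ for all large $q$. Then $w_B=\nu_B(w)$ for $B\notin S$. It suffices to prove that $w$ is finite and that $\nu_B(w)>\la_B$ for every unstable class.

\emph{Claim 1. All entries of $w$ are finite.}

Let $Z$ be the union of the classes with $w_B=\infty$. If $B\subset Z$, then every $k\in E_B$ involves an index in $Z$. The upper bound in (P) shows that $\tilde f_Z(\vp)=0$ whenever $\vp\in\CC_+$ and $\vp_Z=0$. Moreover, no class in $Z$ belongs to $S$. By \eqref{lip} and Theorem \ref{ampl}(i), Theorem \ref{vanish} applies to $\phi_Z^m$ for large $m$, and gives $\phi^m_Z=0$. Since $\phi^m$ is positive, $Z$ is empty.

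\emph{Claim 2. If $\nu_B(w^q)<\infty$, there is $\bn\in\mathbb N_0^S\setminus\{0\}$ such that, for every $m$,}
\begin{equation}\label{low}
\nu_B(w^q)=\bn\cdot\la,\qquad p_B(\phi_t^m)\ge C_m^{-1}e^{\bn\cdot\la(\e_m)t}\quad\text{near }-\infty .
\end{equation}
\emph{If $\bn$ is the coordinate vector of a class $A$, then $A\prec B$.}

Say that $\bn\ne0$ is \emph{attached} to $B$ if each component of each $\phi^m_B$ has the lower bound in \eqref{low}, and $A\preceq B$ in case $\bn$ is the coordinate vector of $A$. We show by induction on $q$ that each finite $w_B^q$ equals $\bn\cdot\la$ for some $\bn$ attached to $B$. For $B\in S$ this follows from Theorem \ref{ampl}(i), which settles $q=0$.

Assume the assertion for $q$, and let $\nu_B(w^q)=k\cdot w^q<\infty$ with $k\in E_B$. Put $\bn=\sum_jk_j\bn^j$, where $\bn^j$ represents $w_j^q$. The lower bound in (P) gives \eqref{low}. If $\bn$ is the coordinate vector of $A$, then $k=e_j$ for some $j\notin B$. There is then an arrow from $j$ into $B$, so $A\prec B$. By Lemma \ref{elem}(iii), $\bn$ is attached to $B$. This completes the induction and proves the claim.

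Now let $B$ be unstable with $\nu_B(w)<\infty$. By \eqref{low} and the integrability in Theorem \ref{ampl}(i),
\[
\bn\cdot\la(\e_m)>\la_B(\e_m)\qquad\text{for all large }m .
\]
If $\e_m=0$, this is the required inequality. Otherwise we obtain $\bn\cdot\la\ge\la_B$ in the limit. Equality would be a resonance with $\bn\cdot\la'(0)\ge\la_B'(0)$, contrary to \eqref{reg}.
\end{proof}

Let $\mathcal A$ be the set of non-negative vectors, indexed by the unstable classes, whose support is the set of seeds of an exact rate vector. We can now state the main result.

\begin{thm}\label{main}
Assume (H1)--(H3), (ND) and (P). The following statements are equivalent.

(a) For every $D$, system \eqref{pde} has positive fronts for all large $c$, bounded uniformly in $c$.

(b) For some regular $D$, system \eqref{pde} has a uniformly bounded sequence of positive fronts with speeds tending to infinity.

(c) Eq.~\eqref{kin} has a positive heteroclinic solution.

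(d) There is an exact rate vector, that is, \eqref{crit} is solvable.

Moreover, the amplitude maps the positive heteroclinic solutions of \eqref{kin} bijectively onto $\mathcal A$. If $D$ is regular, then for each $M$ and all large $c$ it maps the positive fronts of speed $c$ bounded by $M$ injectively into $\mathcal A$. For any $D$, each compact subset of $\mathcal A$ consists of amplitudes of such fronts once $M$, and then $c$, are large enough.
\end{thm}

\begin{proof}
By Corollary \ref{suff}(iii), (d) implies (a) and (c). Since regular matrices exist, (a) implies (b). By Lemma \ref{expo}, all positive fronts and heteroclinic solutions decay exponentially. Their amplitudes have only finitely many possible supports. So, after passing to a subsequence, Lemma \ref{nec} shows that each of (b) and (c) implies (d).

The same lemma shows that the amplitudes in question belong to $\mathcal A$, and Theorem \ref{ampl}(ii) gives injectivity. For $a\in\mathcal A$, the proof of Corollary \ref{suff}(iii) shows that $u^a$ is a positive heteroclinic solution. Finally, apply Theorem \ref{exist} at $a$ for each set of seeds of an exact rate vector which contains the support of $a$. We find that a neighbourhood of $a$ in $\mathcal A$ is attained for all large $c$. The last assertion follows by compactness.
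\end{proof}

\begin{rem}
Condition (d) can be checked in finitely many steps. By the above proofs, it suffices to run the iteration \eqref{iter} for each set $S$ of unstable classes and to test the outcome.
\end{rem}

We turn to irreducible systems. Here (ND) is not needed, but the case in which the dominant root is zero requires a separate argument. Its existence part follows the idea of Dancer and Hess \cite{DH} of taking a limit of escaping solutions.

\begin{lem}\label{degen}
Let $L$ be irreducible with dominant root $0$, and fix a level $M$. There is $\delta\in(0,\delta_0]$ such that, for all small $\e\ge0$, there is a profile $\phi^\e$ with
\[
\phi^\e(-\infty)=0,\qquad|\phi^\e|\le\delta\ \text{ on }(-\infty,0],\qquad|\phi^\e(0)|=\delta .
\]
Every non-zero profile with $|\phi|\le\delta$ near $-\infty$ is a translate of $\phi^\e$.
\end{lem}

\begin{proof}
By Lemma \ref{elem}(iii), a non-negative solution of \eqref{kin} with $u(0)\ne0$ and $|u|\le\delta_0$ becomes positive. It then tends to $K$ by (H3). Hence
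\begin{equation}\label{escape}
\text{no non-negative solution of \eqref{kin} with }u(0)\ne0\text{ satisfies }|u|\le\delta_0\text{ on }[0,\infty).
\end{equation}
By Lemma \ref{spec}, the root $0$ is simple and has an eigenvector $\bv>0$. All other roots have real part less than $-2\eta$, for some $\eta>0$. By the spectral decomposition \cite[Chapter 7]{HVL}, a solution of $y'=Ly_t$ on a left half-line which is $O(e^{-\eta t})$ at $-\infty$ is a constant multiple of $\bv$.

\emph{Claim 1. If $\delta$ and $\e$ are small, two profiles which are bounded by $\delta$ on $(-\infty,0]$ and have the same first component at $t=0$ coincide.}

Otherwise there are $\delta_n,\e_n\to0$ and non-zero differences $y^n$ of such profiles, with $y_1^n(0)=0$. By Lemma \ref{growth}, $y^n$ does not vanish identically on $(-\infty,0]$. Let $s_n\le0$ maximize $e^{\eta t}|y^n(t)|$ on this half-line, and put $Y^n=y^n(s_n+\cdot)/|y^n(s_n)|$. Then
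\[
|Y^n(t)|\le e^{-\eta t}\quad(t\le-s_n),\qquad|Y^n(t)|\le e^{\eta\tau+2\Lambda t}\quad(t\ge0),
\]
where the second bound comes from Lemma \ref{growth}. By \eqref{der}, we may assume that $Y^n\to Y$ locally uniformly and that $-s_n\to s\in[0,\infty]$. We have $|Y(0)|=1$, and \eqref{lip} gives $Y'=LY_t$ for $t<s$. So $Y=b\bv$ for $t<s$, with $b\ne0$. If $s<\infty$, this contradicts $Y_1(s)=0$. If $s=\infty$, it contradicts $|Y(t)|\le e^{-\eta t}$.

Fix such a $\delta\le\delta_0$.

\emph{Claim 2. A non-zero profile with $|\phi|\le\delta$ on $(-\infty,0]$ tends to $0$ at $-\infty$, and is unique up to translation.}

Suppose that $\phi_1$ is not injective on $(-\infty,0]$. Then it takes equal values at arbitrarily close points, near an interior extremum. By Claim 1, $\phi$ has arbitrarily small periods. So it is constant, contrary to \eqref{escape}. Thus $\phi_1$ is strictly monotone on $(-\infty,0]$. Any limit of translates $\phi(t_n+\cdot)$, $t_n\to-\infty$, is a profile bounded by $\delta$ with constant first component, and is therefore zero. Hence $\phi(-\infty)=0$, and $\phi_1$ takes all small positive values on $(-\infty,0]$. Uniqueness now follows from Claim 1.

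\emph{Claim 3. For small $\e$, there is a profile with $|\phi|\le\delta$ on $(-\infty,0]$ and $|\phi(0)|=\delta$.}

For $\xi\in[0,2\delta]$, consider the functions $\phi$ on $[-\tau,\infty)$ with $\phi_0=(\xi,\dots,\xi)$, with $0\le\phi_i\le G/\beta$, and with Lipschitz constant at most $G$. Map $\phi$ to the bounded solution of
\[
\e Dy''-y'-\beta y+g(\phi_t)=0\quad(t>0),\qquad y_0=\phi_0 .
\]
By the maximum principle and \eqref{der}, this continuous map preserves the set of such functions, which is convex and compact for locally uniform convergence. A fixed point $\psi^\xi$ solves \eqref{trunc} for $t>0$. By Lemma \ref{growth}, $|\psi^\xi(t)-\psi^{\xi'}(t)|\le e^{2\Lambda t}|\xi-\xi'|$.

For small $\e$, the inequality $\sup|\psi^\xi|\le\delta$ implies that $|\psi^\xi(t)|<\delta$ for all $t\ge0$. Otherwise we could translate a point of equality to $0$ and let $\e\to0$, which contradicts \eqref{escape}.

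The set $U=\{\xi:\sup|\psi^\xi|>\delta\}$ is open in $[0,2\delta]$. It contains $2\delta$ and does not contain $0$. Choose $\xi_n\in U$ with $\xi_n\to\xi\notin U$. Since $|\psi^\xi|<\delta$, the first times $t_n$ with $|\psi^{\xi_n}(t_n)|=\delta$ tend to infinity. A limit of $\psi^{\xi_n}(t_n+\cdot)$ is the required profile.
\end{proof}

\begin{thm}\label{uniq}
Assume (H1)--(H3) and one of the following conditions:

(i) $L$ is irreducible;

(ii) (ND) holds, exactly one class is unstable, and \eqref{kin} has a positive heteroclinic solution.

Then \eqref{kin} has exactly one positive heteroclinic solution $u^*$, up to translation. For every $D$, every $M>\sup|u^*|$ and all large $c$, system \eqref{pde} has exactly one positive front of speed $c$ bounded by $M$, up to translation. If in addition
\begin{equation}\label{lin}
f_i(\vp)\le C_0(1+\|\vp\|)\qquad\text{for all }\vp\in\CC_+\text{ and all }i,
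\end{equation}
then for large $c$ there are no other positive fronts.
\end{thm}

\begin{proof}
Consider case (ii). The amplitude is a single number, and translation multiplies it by an arbitrary positive factor. By Lemma \ref{expo} and Theorem \ref{ampl}, at each level and for small $\e\ge0$ there is at most one non-zero profile with $|\phi|\le\delta$ near $-\infty$, up to translation. Existence follows from Theorem \ref{exist}, applied to the amplitude of $u^*$ and the rate vector constructed in the proof of Corollary \ref{suff}(ii).

In case (i), let $\la$ be the dominant root. If $\la<0$, then $0$ is asymptotically stable, contrary to (H3). If $\la>0$, then Corollary \ref{suff}(i) shows that we are in case (ii). If $\la=0$, uniqueness follows from Lemma \ref{degen}. The profile $\phi^0$ is positive near $-\infty$, so by (H3) it gives rise to a positive heteroclinic solution $u^*$. Apply Lemma \ref{degen} again at a level $M>\sup|u^*|$. Every limit point of $\phi^\e$ as $\e\to0$ is then a translate of $u^*$. By Lemmas \ref{toK} and \ref{elem}(i), $\phi^\e$ is a positive front bounded by $M$ for small $\e>0$.

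Now assume \eqref{lin}, and let $\phi^n$ be any positive fronts with $\e_n\to0$. It suffices to show that a subsequence is bounded by $M$. Lemma \ref{growth}, applied to $\phi^n+(1,\dots,1)$, gives
\[
|\phi^n(t+s)|\le e^{2C_0s}(1+\|\phi^n_t\|),\qquad s\ge0 .
\]
So if the $\phi^n$ are uniformly bounded on $(-\infty,t_n]$, the translates $\phi^n(t_n+\cdot)$ are uniformly bounded on each left half-line. So are their derivatives. To see this, use the mean value theorem to find $t'\in[t,t+1]$ at which $(\phi_i^n)'$ is bounded, and integrate \eqref{wave} backwards from $t'$ as a first-order equation for $(\phi^n_i)'$. Such translates are therefore precompact.

Translate $\phi^n$ so that $|\phi^n|$ first reaches $\delta$ at $t=0$, where $\delta<|K|$ is as in Lemma \ref{expo} or Lemma \ref{degen}. A subsequence converges to a non-negative solution of \eqref{kin} with $|u|\le\delta$ on $(-\infty,0]$ and $|u(0)|=\delta$. This solution must be a translate of $u^*$. The first paragraph of the proof of Lemma \ref{toK} uses only the compactness just established, so the convergence is uniform on $[0,\infty)$. Hence $|\phi^n|\le M$ for large $n$ in the subsequence.
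\end{proof}

\begin{rem}
Case (i) includes every scalar equation satisfying (H1)--(H3). For the reaction term $-u(t)+g(u(t-\tau))$ it allows $g'(0)=1$, a degeneracy excluded in \cite{FT06,ATV,FT10,ST}.
\end{rem}

\section{Applications and counterexamples}

\subsection{Kolmogorov systems with distributed delay}

Let $f_i(\vp)=\vp_i(0)F_i(\vp)$, where $F$ is $C^2$-smooth and bounded on bounded sets, and $F(K)=0$ for some $K>0$. Then (H1) and (H2) hold. The classes are the singletons, with $\la_i=F_i(0)$ and $p_i=0$. For $N>1$, hypothesis (H4) always fails.

\begin{thm}
Assume (H3), and suppose that $F_i(0)\ne0$ for all $i$. Fix any $D$. Then \eqref{pde} has uniformly bounded positive fronts for all large $c$ if and only if $F(0)>0$. In that case, for each large $c$ there is an $(N-1)$-parameter family of positive fronts, no two of which are translates of each other.
\end{thm}

\begin{proof}
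If $F(0)>0$, then $w=F(0)$ is a rate vector for which all classes are seeds. Apply Theorem \ref{exist} with $a>0$, and fix $a_1'=a_1$ to exclude translations. If $F_i(0)<0$, then Lemma \ref{expo} and Theorem \ref{vanish} with $Z=\{i\}$ give $\phi_i=0$ for any front bounded by $M$ whose speed is large enough.
\end{proof}

For competitive Lotka--Volterra systems with contracting rectangles, Lin and Ruan \cite{LR} obtain fronts on an explicit half-line of speeds. The theorem above is restricted to large speeds, but imposes no condition on the signs or the form of the interactions.

\subsection{A two-species model with delayed production}

Consider \eqref{pde} with the kinetics
\begin{equation}\label{ex1}
u_1'=u_1(1-u_1),\qquad u_2'=ru_2-(r+1)u_2^2+u_1(t-\tau)^q,
\end{equation}
where $r>-1$, $r\ne0$ and $q\in\mathbb N$. Hypotheses (H1)--(H3), (ND) and (P) hold with $K=(1,1)$, $\la_1=1$, $\la_2=r$, $E_1=\emptyset$ and $E_2=\{(q,0)\}$. The exact rate vectors are $(1,q)$ if $r<q$, and also $(1,r)$ if $0<r<q$. So \eqref{ex1} has a positive heteroclinic solution exactly when $r<q$.

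\begin{thm}\label{two}
For \eqref{ex1} and all large $c$, the positive fronts of speed $c$, up to translation, are as follows. There is exactly one if $r<0$, there is a continuum if $0<r<q$, and there is none if $r>q$. If $r=q$, a positive front exists if and only if $d_1>qd_2$.
\end{thm}

\begin{proof}
All positive fronts are bounded by $1$, by the maximum principle. The cases $r<0$ and $0<r<q$ follow from Theorems \ref{uniq} and \ref{exist}.

Let $r\ge q$ and $\mu=\la_1(\e)$, so that $\e d_1\mu^2-\mu+1=0$. Theorem \ref{ampl}, applied to the first equation, gives $\phi_1\sim ae^{\mu t}$ with $a>0$. Applied to the system, it shows that a positive front can exist only if $q\mu>\la_2(\e)$. This fails for $r>q$ and small $\e$. For $r=q$ we have
\[
\chi_2(q\mu,\e)=\e q\mu^2(qd_2-d_1),
\]
so the condition is equivalent to $d_1>qd_2$.

Conversely, let $r=q$ and $d_1>qd_2$, and let $\phi_1$ be the increasing Fisher front. Then $0$ and $\min\{1,Ce^{q\mu t}\}$, with $C$ large, are lower and upper solutions of the second equation. Monotone iteration from $0$ gives a positive non-decreasing solution $\phi_2$ between them. Its limit at $\infty$ is a positive zero of $qs-(q+1)s^2+1$, and hence equals $1$.
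\end{proof}

Three conclusions follow. For $r=q$ and $d_1>qd_2$ there are fronts but no positive heteroclinic solution, so the quantifier over $D$ in Theorem \ref{main}(a) is needed. For $r=q=2$ and $d_1\le2d_2$ there are no fast fronts, so the inequality $z_r<2z_1$ in Corollary \ref{suff}(i) is sharp. For $q=1$ and $0<r<1$, hypotheses (H1)--(H4) hold, and yet fast fronts are not unique.

\subsection{Positive heteroclinic solutions which do not persist}

One might expect that, under (H1)--(H3) alone, a positive heteroclinic solution always gives rise to fast positive fronts. This is false.

\begin{thm}\label{counter}
(i) There is a polynomial system with $N=2$ which satisfies (H1)--(H3) and (ND) and has a positive heteroclinic solution, but which for every $D$ has no positive front of large speed.

(ii) There is a smooth Kolmogorov system with $N=4$ which satisfies (H1)--(H3) and (P) and has a positive heteroclinic solution, but which for every $D$ and $M$ has no positive front of large speed bounded by $M$.
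\end{thm}

\begin{proof}
(i) Let $\tau=\ln2$ and
\[
u_1'=u_1(1-u_1),\qquad u_2'=3u_2(1-u_2)+\big[u_1(t)(1+u_1(t-\tau))-2u_1(t-\tau)\big]^2 .
\]
The bracket vanishes for $t\ge\tau$ along every positive solution of the first equation. Hence (H1)--(H3) hold with $K=(1,1)$, and $\big((1+e^{-t})^{-1},(1+e^{-3t})^{-1}\big)$ is a positive heteroclinic solution. Also $\la_1=1$ and $\la_2=3$, so (ND) holds.

A positive front with small $\e$ would satisfy $\phi_1\sim ae^{\mu t}$, with $a>0$ and $\mu=\la_1(\e)>1$. Therefore
\[
p_2(\phi_t)\sim a^2(1-2^{1-\mu})^2e^{2\mu t},\qquad t\to-\infty .
\]
Since $2\mu<\la_2(\e)$, this contradicts Theorem \ref{ampl}(i), in which the range of $\e$ does not depend on the level.

(ii) Let $H\ge0$ be a smooth function which vanishes near $0$ and satisfies $H(1)=1$. Take $\tau=2$ and
\begin{align*}
u_1'&=u_1^8(1-u_1),\\
u_2'&=u_2\big[u_1^7(1-u_1)+u_1-u_3+H(u_1)(u_1-u_2)\big]=:W(u),\\
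u_3'&=u_3\big[u_1^7(1-u_1)+u_2-u_1\big],\\
u_4'&=u_4\big[u_1P^2-Q^2+H(u_1)(1-u_4)\big],
\end{align*}
where
\[
P=u_2(t)-2u_2(t-1)+u_2(t-2),\qquad Q=u_2(t)-u_2(t-1)-\int_{t-1}^tW(u(s))\,ds .
\]
Put $X=u_2/u_1$ and $Y=u_3/u_1$, and introduce the time $s$ with $ds=u_1\,dt$. Then
\[
X_s=X\big(1-Y+H(u_1)(1-X)\big),\qquad Y_s=Y(X-1),
\]
and $(X-\ln X+Y-\ln Y)_s=-H(u_1)(X-1)^2$. For positive data $u_1\to1$, and LaSalle's principle gives $X,Y\to1$. Since $Q=0$ for $t\ge1$ and $P\to0$, we also have $u_4\to1$. The characteristic roots at $K=(1,1,1,1)$ are $-1$ and the roots of $z^2+z+1$. Thus (H1)--(H3) hold.

Take the solution $u_1$ which increases from $0$ to $1$. Near $-\infty$, where $H(u_1)=0$, let $(X,Y)$ be a non-constant periodic function of $s$ solving the above system. As $t\to-\infty$, we have $s\to-\infty$, $u_1^6\sim1/(6|s|)$ and $P=u_1^3X_{ss}+O(u_1^4)$. Hence
\[
\int_{-\infty}u_1P^2\,dt=\int_{-\infty}u_1^6\big(X_{ss}^2+O(u_1)\big)\,ds=\infty .
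\]
So every positive solution $u_4$ of the last equation tends to $0$ at $-\infty$, and we obtain a positive heteroclinic solution.

Suppose now that $\phi$ is a positive front bounded by $M$. Along it, $Q=\e d_2(\phi_2'(t)-\phi_2'(t-1))$, so $\e d_2P(t)=\int_{t-1}^tQ$. Consequently
\begin{equation}\label{PQ}
\int_t^TP^2\le(\e d_2)^{-2}\int_t^TQ^2+C,\qquad t<T .
\end{equation}
Let $F$ be the bracket in the fourth equation, which is bounded in terms of $M$. Put $\kappa=\e d_4$ and $\varrho=\phi_4'/\phi_4$. Then $\varrho$ is bounded, and $\kappa(\varrho'+\varrho^2)=\varrho-F$. For large $c$ we have $4\kappa|F|<1$. It follows that $\kappa\varrho<1/2$ everywhere, since otherwise $\kappa\varrho\ge1/2$ from some time on and $\phi_4$ is unbounded. Therefore
\[
\tfrac12\kappa(\varrho^2)'=\varrho^2(1-\kappa\varrho)-\varrho F\ge\tfrac14\varrho^2-F^2 .
\]
Thus $\int_t^T\varrho^2\le4\int_t^TF^2+C$, and
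\[
\ln\frac{\phi_4(T)}{\phi_4(t)}=\int_t^T\varrho\le\int_t^T(F+4\kappa F^2)+C .
\]
Near $-\infty$ we have $F+4\kappa F^2\le o(1)P^2-Q^2/2$. By \eqref{PQ}, if $T$ is sufficiently negative, the right side is bounded above as $t\to-\infty$. This contradicts $\phi_4(-\infty)=0$.
\end{proof}

\section{Appendix}

Here we prove the results on linear systems used above. The operator $L$ has the form \eqref{meas}, and $\bar d=\max_id_i$.

\begin{lem}\label{spec}
Let $B$ be a class.

(i) We have $\partial_z\chi_B(z,\e)<0$ whenever $2\e\bar dz<1$. For small $\e\ge0$, the function $\chi_B(\cdot,\e)$ has a unique zero $\la_B(\e)$ in this range. This zero depends smoothly on $\e$ and has the same sign as $\la_B:=\la_B(0)$. If $\la_B\ne0$ and $d_i=d$ for all $i\in B$, then $\la_B'(0)=b_Bd$, where $b_B>0$ does not depend on $D$.

(ii) Every non-real zero $z$ of $\det\Delta_B(\cdot,\e)$ satisfies $\chi_B(\Re z,\e)>0$. In particular, there is no such zero on the line $\Re z=\la_B(\e)$. Moreover, $\la_B$ is a simple and dominant zero of $\det\Delta_B(\cdot,0)$.
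\end{lem}

\begin{proof}
(i) The Perron eigenvalue is simple, hence smooth. Let $\ell,\bv>0$ be left and right eigenvectors with $\ell\cdot\bv=1$. The entries of $L_B(e^{z\cdot}I)$ are non-increasing in $z$, so
\[
\partial_z\chi_B\le2\e z\,\ell\cdot D_B\bv-1,\qquad\partial_\e\chi_B=z^2\,\ell\cdot D_B\bv .
\]
The assertions follow from the implicit function theorem and the fact that $\chi_B(0,\e)$ does not depend on $\e$.

(ii) Let $z=x+iy$ with $y\ne0$, and let $\Delta_B(z,\e)\xi=0$ with $\xi\ne0$. Then
\[
|\beta+z-\e d_iz^2|\,|\xi_i|\le\sum_{j\in B}|\xi_j|\int e^{x\theta}\,d\mu_{ij}(\theta),\qquad|\beta+z-\e d_iz^2|>\beta+x-\e d_ix^2 .
\]
So $\Delta_B(x,\e)$ maps the vector $(|\xi_j|)$ to a non-negative, non-zero vector. Multiplying by the left Perron vector gives $\chi_B(x,\e)>0$. At a real zero we have $\chi_B\ge0$, so $\la_B$ is dominant. It is simple because the Perron eigenvalue is simple and $\partial_z\chi_B\ne0$.
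\end{proof}

The next two lemmas are maximum principles with exponential weights; compare \cite{ST} for the scalar case.

\begin{lem}\label{growth}
Let $\Lambda>0$ and $4\e\bar d\Lambda<1$. Suppose that $y$ is bounded and continuous on $[T-\tau,\infty)$, and that
\[
\operatorname{sgn}(y_i)\,(y_i'-\e d_iy_i'')\le\Lambda\|y_t\|\qquad\text{for }t>T\text{ and all }i .
\]
Then $|y(t)|\le e^{2\Lambda(t-T)}\|y_T\|$ for $t\ge T$.
\end{lem}

\begin{proof}
Otherwise $e^{-2\Lambda(t-T)}|y(t)|$ attains a maximum greater than $\|y_T\|$ at some $t_0>T$, in some component $i$. We may assume that $y_i(t_0)>0$. At $t_0$ we have $y_i=\|y_{t_0}\|$, $y_i'=2\Lambda y_i$ and, if $\e>0$, $y_i''\le4\Lambda^2y_i$. Thus $y_i'-\e d_iy_i''>\Lambda\|y_{t_0}\|$, a contradiction.
\end{proof}

\begin{lem}\label{comp}
Let $B$ be a class, and let $\sigma>\max\{0,\la_B(\e)\}$ with $2\e\bar d\sigma<1$. Suppose that $y:\R\to\R^B$ is bounded, that $|\LL_By|\le Ce^{\sigma t}$ on $\R$, and that $y=o(e^{\la_B(\e)t})$ at $-\infty$. Then $y=O(e^{\sigma t})$ on $\R$.
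\end{lem}

\begin{proof}
For $\kappa>0$ put $\psi=\kappa e^{\la_B(\e)t}\bv_B^\e+C'e^{\sigma t}\bv_B(\sigma,\e)$. Since $\chi_B(\sigma,\e)<0$, we can choose $C'>0$, independent of $\kappa$, so that $(\LL_B\psi)_i<-|\LL_By|$ for all $i$. The ratios $|y_i|/\psi_i$ tend to zero at $\pm\infty$. Suppose that their maximum $m$ exceeds $1$. For one choice of sign, the non-negative function $m\psi\pm y$ vanishes in some component $i$ at some point. There \eqref{meas} gives $(\LL_B(m\psi\pm y))_i\ge0$, contrary to the choice of $C'$. Hence $|y_i|\le\psi_i$, and we let $\kappa\to0$.
\end{proof}

\begin{thm}\label{vanish}
Let $Z$ be a union of classes and $\Lambda>0$. Let $\e\ge0$ be so small that all $\la_B(\e)$ are defined and $2\e\bar d(2\Lambda+1)<1$. Suppose that $y:\R\to\R^Z$ is bounded and that, for some $C,\eta>0$,
\[
|\e D_Zy''-y'|\le\Lambda\|y_t\|,\qquad|\LL_Zy|\le Ce^{\eta t}\|y_t\|\qquad\text{on }\R .
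\]
If $y_B=o(e^{\la_B(\e)t})$ at $-\infty$ for every class $B\subset Z$, then $y=0$.
\end{thm}

\begin{proof}
Since $\LL_Zy$ is bounded by a multiple of $\|y_t\|$, we may assume that $\eta\le1$. Suppose that $y=O(e^{\sigma t})$ on $\R$ for some $\sigma\in[0,2\Lambda]$, as is true for $\sigma=0$. We show that $y_B=O(e^{(\sigma+\eta)t})$ for every class $B\subset Z$, taking the classes in an order compatible with $\prec$. If $\sigma+\eta\le\la_B(\e)$, this holds by hypothesis. Otherwise, the bounds already obtained for the preceding classes give $\LL_By_B=O(e^{(\sigma+\eta)t})$, and Lemma \ref{comp} applies.

After finitely many steps, $y=O(e^{\sigma t})$ with $\sigma>2\Lambda$. Letting $T\to-\infty$ in Lemma \ref{growth}, we conclude that $y=0$.
\end{proof}

\end{document}
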